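\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\RR}{\mathbb R}
\newcommand{\RX}{\left]-\infty,+\infty\right]}
\newcommand{\To}{\rightrightarrows}
\newcommand{\J}{\mathbf J}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\gra}{gra}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\inte}{int}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{\sffamily An elementary proof of the predual construction of
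pathological maximally monotone operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We give a short proof of all fourteen assertions of the predual construction
theorem of Bauschke, Borwein, Wang and Yao, which produces maximally monotone
operators that are not of type (D). Only textbook convex analysis is used. The
properties of the skew operator are read off from one formula. The maximality
of its sum with a subdifferential, previously obtained from Yao's sum theorem,
is proved by a mean value argument. One closedness hypothesis turns out to be
unnecessary. We also show that the theorem applies directly to the James space.
\end{abstract}

\section{Preliminaries}

Let $X$ be a real Banach space with closed unit ball $B_X$. We regard $X$ as a
subspace of $X^{**}$ and write $\scal{\cdot}{\cdot}$ for every duality pairing.
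An operator $M\colon X\To X^*$ is \emph{monotone} if
$\scal{a-b}{a^*-b^*}\ge0$ for all $(a,a^*)$ and $(b,b^*)$ in its graph $\gra M$.
It is \emph{maximally monotone} if no monotone operator has a strictly larger
graph. Everything below is expressed through the function
\begin{equation}\label{e:gamma}
\gamma_M(x^{**},x^*):=\inf_{(a,a^*)\in\gra M}\scal{x^{**}-a}{x^*-a^*},
\qquad (x^{**},x^*)\in X^{**}\times X^*.
\end{equation}
A point is \emph{monotonically related} to $\gra M$ when $\gamma_M\ge0$ there.
So a monotone $M$ is maximal exactly when $\gra M$ contains every such point of
$X\times X^*$.

\begin{definition}
Let $M\colon X\To X^*$ be monotone.
\begin{enumerate}
\item $M$ is of \emph{type (D)} \cite{Gossez} if each point of
$X^{**}\times X^*$ at which $\gamma_M\ge0$ is the weak$^*\times$norm limit of a
bounded net in $\gra M$.
\item $M$ is of \emph{type (BR)} \cite{SiBR} if, for $(x,x^*)\in X\times X^*$
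and $\alpha,\beta>0$, the inequality $\gamma_M(x,x^*)>-\alpha\beta$ implies that
some $(b,b^*)\in\gra M$ satisfies $\|x-b\|<\alpha$ and $\|x^*-b^*\|<\beta$.
\item $M$ is \emph{unique} if $\gra M$ lies in only one maximally monotone
subset of $X^{**}\times X^*$.
\end{enumerate}
\end{definition}

Building on \cite{BB} and \cite{BuSv}, Bauschke, Borwein, Wang and Yao
\cite[Theorem~3.6]{BBWY} gave a general construction of operators that lack
these properties. (We use the numbering of the August 2011 preprint. The result
is Theorem~3.7 in the journal version, and it is restated in the survey
\cite{BYsurvey}.) Their proof is the only one of the full statement that we
know. It calls on the equivalence of types (D) and (NI), the characterization
of type (D) by monotonicity of the adjoint, a uniqueness theorem of Marques
Alves and Svaiter, two conjugation formulas of Simons and Z\u{a}linescu, and
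Yao's sum theorem \cite[Theorem~3.1]{Yao}. The last of these rests in turn on a
maximality criterion for sums in terms of Fitzpatrick functions, on Simons'
theorems on type (FPV) and on negative alignment, and on two weak$^*$
compactness arguments.

The proof below uses none of these results. Its main work lies in the sum
theorem, which has to exploit the structure of the operator: sums with linear
relations are maximal under Rockafellar's constraint qualification
\cite{Yao,BYsum}, but counterexamples for general operators have recently been
given by Yang \cite{Yang} and Bo\c{t} \cite{Bot}.

\subsection{Further notation}

We call $M$ a \emph{linear relation} if $\gra M$ is a linear subspace, and
\emph{skew} if moreover $\scal{a}{a^*}=0$ on $\gra M$. The graph of the
\emph{adjoint} $M^*$ consists of the $(x^{**},x^*)\in X^{**}\times X^*$ with
$\scal{x^{**}}{a^*}=\scal{a}{x^*}$ for all $(a,a^*)\in\gra M$. For a continuous
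linear $A\colon X^*\to X^{**}$ we need the adjoint only on $X^*$, where
$\scal{A^*x^*}{y^*}=\scal{Ay^*}{x^*}$. The \emph{symmetric} and \emph{skew
parts} of $A$ are $\frac12(A+A^*)$ and $\frac12(A-A^*)$.

The symbols $f^*$, $\partial f$, $\iota_C$ and $D^\bot$ denote the Fenchel
conjugate, the subdifferential, the indicator function and the annihilator.
We write $P_{X^*}(x,x^*):=x^*$ and $(f\oplus f^*)(x,x^*):=f(x)+f^*(x^*)$. The
\emph{Fitzpatrick function} \cite{Fitz} of $M$ is
\begin{equation}\label{e:fitz}
F_M(x,x^*):=\sup_{(a,a^*)\in\gra M}
\big(\scal{x}{a^*}+\scal{a}{x^*}-\scal{a}{a^*}\big)
=\scal{x}{x^*}-\gamma_M(x,x^*).
\end{equation}
Following \cite{Si}, a proper convex $F\colon X\times X^*\to\RX$ is a
\emph{BC--function} if $F^*(x^*,x)\ge F(x,x^*)\ge\scal{x}{x^*}$ for all
$(x,x^*)\in X\times X^*$. Finally,
\[
(F_1\Box_1F_2)(x,x^*):=\inf_{u\in X}\big(F_1(u,x^*)+F_2(x-u,x^*)\big).
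\]

Section~\ref{s:aux} lists the standard facts that we need.
Section~\ref{s:main} contains the proof of the theorem, and
Section~\ref{s:ex} derives its consequences for $c_0$, $\ell^1$, the James
space and its dual.

\section{Auxiliary results}\label{s:aux}

Apart from the Hahn--Banach theorem, the proof of the main result quotes only
the next two facts.

\begin{fact}\label{f:basic}
\emph{(See \cite[Propositions~1.11 and~3.3]{Phelps} and
\cite[Theorem~2.3.3]{Zal}.)}
Let $f\colon X\to\RX$ be proper, lower semicontinuous and convex. On
$\inte\dom f$, the function $f$ is continuous and $\partial f$ is nonempty-valued
and locally bounded. Moreover, $f^*$ is proper and $f^{**}|_X=f$.
\end{fact}

\begin{fact}[Fenchel duality]\label{f:fenchel}
\emph{(See \cite[Corollary~2.8.5]{Zal}.)}
Let $Y$ be a Banach space, let $L\colon Y\to X$ be continuous and linear, and
let $g\colon X\to\RX$ and $h\colon Y\to\RX$ be convex. Suppose that $g$ is finite
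and continuous at some point of $L(\dom h)$, and that $g\circ L+h\ge m$ with
$m\in\RR$. Then there is $b^*\in X^*$ such that
\[
g(x)+h(y)+\scal{Ly-x}{b^*}\ge m,\qquad\forall x\in X,\ \forall y\in Y.
\]
\end{fact}

The following well-known tests come straight from the definitions.

\begin{lemma}\label{l:test}
Let $M\colon X\To X^*$ be monotone.
\begin{enumerate}
\item If $\gamma_M$ is strictly positive somewhere, then $M$ is not of type (D).
\item If $\gamma_M\ge0$ at two points $(x^{**},x^*)$ and $(y^{**},y^*)$ with
$\scal{x^{**}-y^{**}}{x^*-y^*}<0$, then $M$ is not unique.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): If $(a_\nu,a^*_\nu)$ is a bounded net in $\gra M$ with
$\|a^*_\nu-x^*\|\to0$, then
$\gamma_M(x^{**},x^*)\le\|x^{**}-a_\nu\|\,\|x^*-a^*_\nu\|\to0$.

(ii): By Zorn's lemma each point lies in a maximally monotone extension of
$\gra M$. No monotone set contains both.
\end{proof}

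\section{Main result}\label{s:main}

We begin with the sum theorem. The following lemma passes from a variational
inequality on a subspace, which need not be closed, to a point of its closure.

\begin{lemma}\label{l:mv}
Let $g\colon X\to\RX$ be proper, lower semicontinuous and convex, and let $D$ be
a linear subspace of $X$ that meets $\inte\dom g$. Suppose that
$z\in\overline D$ and $c\ge0$ satisfy
\begin{equation}\label{e:minty}
\scal{a-z}{b^*}\ge c,\qquad\forall a\in D,\ \forall b^*\in\partial g(a).
\end{equation}
Then $c=0$ and $\partial g(z)\cap D^\bot\ne\varnothing$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{e:mv}
g(z)+c\le g(y),\qquad\forall y\in D\cap\inte\dom g.
\end{equation}
After a translation by $y$, we may assume that $y=0$. Then $g\le K$ on
$\delta B_X$ for some $K\in\RR$ and $\delta>0$. Fix a real number $\lambda<c$
and points $z_n\in D$ with $z_n\to z$. Let $t_n$ minimize
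$t\mapsto g(tz_n)+\lambda t$ over $[0,1]$, and put $a_n:=t_nz_n\in D$ and
$m_n:=g(a_n)+\lambda t_n$. Passing to a subsequence, we have $t_n\to\bar t$, and
lower semicontinuity gives
\begin{equation}\label{e:lsc}
-\infty<g(\bar tz)+\lambda\bar t\le\liminf m_n\le g(0).
\end{equation}
Fact~\ref{f:fenchel}, with $Lt=tz_n$ and $h(t)=\lambda t+\iota_{[0,1]}(t)$,
provides $b_n^*\in X^*$ such that
\[
g(x)+\lambda t+\scal{tz_n-x}{b_n^*}\ge m_n,
\qquad\forall x\in X,\ \forall t\in[0,1].
\]
We use this inequality three times.
\begin{itemize}
\item With $t=t_n$, it says that $b_n^*\in\partial g(a_n)$.
\item With $t=0$ and $x\in\delta B_X$, it gives $\delta\|b_n^*\|\le K-m_n$. So
$(b_n^*)$ is bounded, by \eqref{e:lsc}.
\item With $t=1$ and $x=a_n$, it gives $\scal{a_n-z_n}{b_n^*}\le\lambda(1-t_n)$.
\end{itemize}
Hence, by \eqref{e:minty},
\[
c\le\scal{a_n-z}{b_n^*}\le\lambda(1-t_n)+\|z_n-z\|\,\|b_n^*\|
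\longrightarrow\lambda(1-\bar t).
\]
If $\bar t<1$, then $\lambda(1-\bar t)<c(1-\bar t)\le c$, which is impossible.
So $\bar t=1$, and \eqref{e:lsc} yields $g(z)+\lambda\le g(0)$. Letting
$\lambda\uparrow c$ proves \eqref{e:mv}.

In particular, $g(z)$ is finite. Fix $y_0\in D\cap\inte\dom g$. For
$y\in D\cap\dom g$ and $0<\theta\le1$, we may apply \eqref{e:mv} to
$(1-\theta)y+\theta y_0$. Convexity and $\theta\downarrow0$ then show that
$g\ge g(z)+c$ on all of $D$. Fact~\ref{f:fenchel}, with $L$ the identity and
$h=\iota_D$, provides $n^*\in X^*$ such that
\[
g(x)+\scal{y-x}{n^*}\ge g(z)+c,\qquad\forall x\in X,\ \forall y\in D.
\]
As $D$ is a subspace, $n^*\in D^\bot$. Letting $y\to z$, we obtain
$g(x)\ge g(z)+c+\scal{x-z}{n^*}$ for every $x$. Thus $n^*\in\partial g(z)$, and
the choice $x=z$ gives $c=0$.
\end{proof}

\begin{proposition}\label{p:sum}
Let $T\colon X\To X^*$ be a maximally monotone skew linear relation, and let
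$f\colon X\to\RX$ be proper, lower semicontinuous and convex, with
$\dom T\cap\inte\dom f\ne\varnothing$. Then $T+\partial f$ is maximally monotone.
\end{proposition}

\begin{proof}
The sum is monotone. Let $(z,z^*)\in X\times X^*$ be monotonically related to
its graph, and put $D:=\dom T$. Choose $(a_0,a_0^*)\in\gra T$ with
$a_0\in\inte\dom f$. Replacing $f$ by $f(\cdot+a_0)+\scal{\cdot}{a_0^*-z^*}$
translates $\gra(T+\partial f)$ by $-(a_0,z^*)$. So we may assume that
$0\in\inte\dom f$ and $z^*=0$. Since $T$ is skew, our hypothesis reads
\begin{equation}\label{e:rel}
\scal{z}{a^*}\le\scal{a-z}{b^*},
\qquad\forall(a,a^*)\in\gra T,\ \forall b^*\in\partial f(a).
\end{equation}
Near $0$, the operator $\partial f$ is nonempty-valued and bounded. Hence
$\scal{z}{a^*}$ is bounded above for $(a,a^*)\in\gra T$ with $\|a\|$ small. As
$\gra T$ is a subspace, there is $\kappa\ge0$ with
\begin{equation}\label{e:bound}
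|\scal{z}{a^*}|\le\kappa\|a\|,\qquad\forall(a,a^*)\in\gra T.
\end{equation}

This has two consequences. First, if $n^*\in D^\bot$, then $(0,n^*)$ is
monotonically related to $\gra T$ and so belongs to it. By \eqref{e:bound},
$\scal{z}{n^*}=0$. Therefore
\[
\{0\}\times D^\bot\subseteq\gra T\qquad\text{and}\qquad z\in\overline D.
\]
Second, $a\mapsto-\scal{z}{a^*}$ is a well-defined bounded linear functional on
$D$. Extend it to $w^*\in X^*$ and put $c:=-\scal{z}{w^*}$. Then
\begin{equation}\label{e:const}
\scal{a-z}{a^*-w^*}=-c,\qquad\forall(a,a^*)\in\gra T.
\end{equation}
If $c\le0$, then $(z,w^*)\in\gra T$ by maximality, and so $c=0$ because $T$ is
skew. Thus $c\ge0$ in all cases, and $c=0$ implies $w^*\in Tz$.

For $(a,a^*)\in\gra T$ and $b^*\in\partial f(a)$, \eqref{e:rel} says that
$\scal{a-z}{a^*+b^*}\ge0$. Subtracting \eqref{e:const} gives
$\scal{a-z}{b^*+w^*}\ge c$. Lemma~\ref{l:mv}, applied to
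$g:=f+\scal{\cdot}{w^*}$, now shows that $c=0$ and that
$n^*-w^*\in\partial f(z)$ for some $n^*\in D^\bot$. Since $(z,w^*)$ and
$(0,n^*)$ lie in $\gra T$, we have $w^*-n^*\in Tz$. Hence
$0\in Tz+\partial f(z)$.
\end{proof}

\begin{remark}
Proposition~\ref{p:sum} is the skew case of Yao's theorem \cite{Yao}, so only
its proof can be new. Yao's argument also works on segments $[0,z_n]$ with
$z_n\to z$ and controls subgradients by means of an interior point. The step
$z\in\overline D$ is \cite[Lemma~2.9]{BWY}. Minimizing a linearly tilted
function on a segment is the usual way to prove nonsmooth mean value
inequalities \cite{Zag}; see \cite{Las} for their connection with Minty
inequalities such as \eqref{e:minty}. What shortens the argument here is that
one Hahn--Banach extension makes the contribution of $T$ a constant, as in
\eqref{e:const}.
\end{remark}

We now prove the theorem of \cite{BBWY}, with its items in their original order.
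In (xiii), the original also assumes that
$\ran A-\bigcup_{\lambda>0}\lambda\dom f$ is a closed subspace; we do not.

\begin{theorem}[Predual constructions]\label{t:main}
Suppose that $A\colon X^*\to X^{**}$ is continuous and linear, that
$\ran A\subseteq X$, and that some $e\in X^{**}\setminus X$ satisfies
\begin{equation}\label{e:hyp}
\scal{Ax^*}{x^*}=\scal{e}{x^*}^2,\qquad\forall x^*\in X^*.
\end{equation}
Write $P$ and $S$ for the symmetric and skew parts of $A$, put
$H:=\{x^*\in X^*\mid\scal{e}{x^*}=0\}$, and define $T\colon X\To X^*$ by
\begin{equation}\label{e:T}
\gra T:=\{(-Sx^*,x^*)\mid x^*\in H\}=\{(-Ax^*,x^*)\mid x^*\in H\}.
\end{equation}
Let $f\colon X\to\RX$ be proper, lower semicontinuous and convex, and put
$F:=f\oplus f^*$. Then:
\begin{enumerate}
\item $A$ is maximally monotone on $X^*$, not of type (D), and not unique.
\item $Px^*=\scal{e}{x^*}e$ for every $x^*\in X^*$.
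\item $T$ is skew and maximally monotone.
\item $\gra T^*=\{(Sx^*+re,x^*)\mid x^*\in X^*,\ r\in\RR\}$.
\item $-T$ is not maximally monotone.
\item $T$ is not of type (D).
\item $F_T=\iota_C$, where $C:=\{(-Ax^*,x^*)\mid x^*\in X^*\}$.
\item $T$ is not unique.
\item $T$ is not of type (BR).
\item $T+\partial f$ is maximally monotone whenever
$\dom T\cap\inte\dom\partial f\ne\varnothing$.
\item $F$ and $F_T$ are BC--functions.
\item $\bigcup_{\lambda>0}\lambda\big(P_{X^*}\dom F_T-P_{X^*}\dom F\big)=X^*$.
However, $F_T\Box_1F$ is not a BC--function if some $(v_0,v_0^*)\in X\times X^*$
satisfies
\begin{equation}\label{e:bc}
f^*(v_0^*)+f^{**}(v_0-A^*v_0^*)<\scal{v_0}{v_0^*}.
\end{equation}
\item If $f^{**}(A^*x_0^*)<+\infty$ for some $x_0^*\in X^*\setminus H$, then
$T+\partial f$ is not of type (D).
\item If $\dom f^{**}=X^{**}$, then $T+\partial f$ is maximally monotone and not
of type (D).
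\end{enumerate}
\end{theorem}

\begin{proof}
Polarizing \eqref{e:hyp} gives
\begin{equation}\label{e:pol}
Ax^*+A^*x^*=2\scal{e}{x^*}e,\qquad\forall x^*\in X^*.
\end{equation}
This is (ii). It shows that $S=A$ on $H$, so the two sets in \eqref{e:T} agree.
It also shows that $\scal{Aa^*}{x^*}=-\scal{Ax^*}{a^*}$ for $a^*\in H$ and
$x^*\in X^*$. Hence, for $(a,a^*)\in\gra T$,
\begin{equation}\label{e:pair}
\scal{x^{**}-a}{x^*-a^*}=\scal{x^{**}}{x^*}-\scal{x^{**}+Ax^*}{a^*}.
\end{equation}
The last term is linear in $a^*\in H$, and it vanishes identically exactly when
$x^{**}+Ax^*\in\RR e$. Writing $s:=\scal{e}{x^*}$, we conclude that
\begin{equation}\label{e:key}
\gamma_T(x^{**},x^*)=
\begin{cases}
s(r-s),&\text{if $x^{**}=re-Ax^*$ with $r\in\RR$;}\\
-\infty,&\text{otherwise.}
\end{cases}
\end{equation}
If $x^{**}\in X$, only $r=0$ can occur, because $\ran A\subseteq X$ and
$e\notin X$. So
\begin{equation}\label{e:keyX}
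\gamma_T(x,x^*)=-\scal{e}{x^*}^2-\iota_C(x,x^*),
\qquad\forall(x,x^*)\in X\times X^*.
\end{equation}
Fix $u^*\in X^*$ with $\scal{e}{u^*}=1$.

(i): $A$ is monotone by \eqref{e:hyp}. Let $(x^*,x^{**})$ be monotonically
related to $\gra A$. Testing at $x^*+ty^*$ and letting $t\downarrow0$ gives
$\scal{x^{**}-Ax^*}{y^*}\le0$ for all $y^*\in X^*$, so $x^{**}=Ax^*$. Thus $A$ is
maximal. Next, take $\xi\in X^{***}$ vanishing on $X$, with $\scal{\xi}{e}=1$.
For $a^*\in X^*$ and $s:=\scal{e}{a^*}$,
\[
\scal{\xi-a^*}{e-Aa^*}=1-s+s^2\ge\tfrac34,
\qquad\scal{2\xi-a^*}{0-Aa^*}=s^2\ge0.
\]
Since $\scal{\xi-2\xi}{e-0}=-1$, both parts of Lemma~\ref{l:test} apply.

(iii) and (vii): $T$ is skew by \eqref{e:hyp}. By \eqref{e:keyX}, the points of
$X\times X^*$ with $\gamma_T\ge0$ are exactly those of $\gra T$, so $T$ is
maximal. On $C$ we have $\scal{x}{x^*}=-\scal{e}{x^*}^2$, so \eqref{e:fitz} and
\eqref{e:keyX} give $F_T=\iota_C$.

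(iv): For $(a,a^*)\in\gra T$ we have $\scal{a}{x^*}=\scal{Ax^*}{a^*}$. Thus
$(x^{**},x^*)\in\gra T^*$ if and only if $x^{**}-Ax^*$ vanishes on $H$, that is,
$x^{**}\in Ax^*+\RR e=Sx^*+\RR e$.

(v): $\gra(-T)=\{(Ax^*,x^*)\mid x^*\in H\}$ is a proper subset of the monotone
set $\{(Ax^*,x^*)\mid x^*\in X^*\}\subseteq X\times X^*$.

(vi): By \eqref{e:key}, $\gamma_T(2e-Au^*,u^*)=1$. Apply Lemma~\ref{l:test}(i).

(viii): By \eqref{e:key}, $\gamma_T$ vanishes at $(e-Au^*,u^*)$ and at $(e,0)$.
Since $\scal{-Au^*}{u^*}=-1$, Lemma~\ref{l:test}(ii) applies.

(ix): Put $\alpha:=2\|e\|$ and $\beta:=1/\|e\|$. Then
$\gamma_T(-Au^*,u^*)=-1>-\alpha\beta$. But each $b^*\in\ran T=H$ satisfies
$\scal{e}{u^*-b^*}=1$, and so $\|u^*-b^*\|\ge\beta$.

(x): Combine (iii) with Proposition~\ref{p:sum}.

(xi): By Fact~\ref{f:basic}, $F$ is proper and
$F^*(x^*,x)=f^*(x^*)+f(x)=F(x,x^*)\ge\scal{x}{x^*}$. The function $F_T=\iota_C$
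is proper and convex, and $F_T\ge\scal{\cdot}{\cdot}$ by \eqref{e:keyX}. Finally,
$F_T^*(x^*,x)$ is the supremum of $\scal{x}{a^*}+\scal{a}{x^*}$ over
$(a,a^*)\in C$, while $F_T(x,x^*)$ is its supremum over the subset $\gra T$.

(xii): The first claim holds because $P_{X^*}C=X^*$ and $\dom F\ne\varnothing$.
By (vii),
\[
(F_T\Box_1F)(x,x^*)=f(x+Ax^*)+f^*(x^*).
\]
Substituting $y=x+Ax^*$ in the definition of the conjugate, we get
\begin{align*}
(F_T\Box_1F)^*(v_0^*,v_0)
&=\sup_{y\in X,\ x^*\in X^*}
\big(\scal{y}{v_0^*}-f(y)+\scal{v_0-A^*v_0^*}{x^*}-f^*(x^*)\big)\\
&=f^*(v_0^*)+f^{**}(v_0-A^*v_0^*).
\end{align*}
So \eqref{e:bc} violates the definition of a BC--function.

(xiii): Put $x^{**}:=A^*x_0^*$ and $s:=\scal{e}{x_0^*}\ne0$. By \eqref{e:pol}
and \eqref{e:key}, $\gamma_T(x^{**},x_0^*)=s^2$. Since $f^{**}(x^{**})$ is
finite, its definition provides $y^*\in\dom f^*$ with
$\scal{x^{**}}{y^*}-f^*(y^*)\ge f^{**}(x^{**})-s^2/2$. If $b^*\in\partial f(a)$,
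then $\scal{a}{b^*}=f(a)+f^*(b^*)$, and so
\begin{align*}
\scal{x^{**}-a}{y^*-b^*}
&=\scal{x^{**}}{y^*}-\big(\scal{a}{y^*}-f(a)\big)
-\big(\scal{x^{**}}{b^*}-f^*(b^*)\big)\\
&\ge\scal{x^{**}}{y^*}-f^*(y^*)-f^{**}(x^{**})\ge-s^2/2.
\end{align*}
Adding the two estimates gives
$\gamma_{T+\partial f}(x^{**},x_0^*+y^*)\ge s^2/2>0$. Apply
Lemma~\ref{l:test}(i).

(xiv): By Fact~\ref{f:basic}, $f=f^{**}|_X$ is finite everywhere and
$\dom\partial f=X$. Apply (x), and (xiii) with $x_0^*=u^*$.
\end{proof}

\begin{remark}
The separating functional in (i) and the test point in (xiii) are taken from
\cite{BBWY}. Refuting uniqueness by incompatible points of the form
$(re-Ax^*,x^*)$ goes back to Bueno and Svaiter \cite{BuSv}, who worked in $c_0$.
The estimate for $\partial f$ in (xiii) is the standard one showing that
$\gamma_{\partial f}$ is controlled by the Fenchel--Young gap.
\end{remark}

\section{Examples and applications}\label{s:ex}

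The James space $\J$ consists of the $x\in c_0$ for which
\[
\|x\|^2:=\sup_{n_1<\dots<n_k}\ \sum_{j<k}(x_{n_j}-x_{n_{j+1}})^2<+\infty.
\]
The unit vectors $e_n$ form a Schauder basis of both $c_0$ and $\J$
\cite{Fabian}. In \cite{BBWY}, the spaces $\J$ and $\J^*$ are treated by separate
computations. They are in fact covered by Theorem~\ref{t:main}, with the same
operator as $c_0$.

\begin{example}[$c_0$ and $\J$]\label{ex:both}
Let $X$ be $c_0$ or $\J$. For $x^*\in X^*$, put
\[
\tau_n:=\sum_{i\ge n}\scal{e_i}{x^*},\qquad
Ax^*:=(\tau_n+\tau_{n+1})_{n\ge1},\qquad\scal{e}{x^*}:=\tau_1.
\]
Then $A$ and $e$ satisfy the hypotheses of Theorem~\ref{t:main}.
\end{example}

\begin{proof}
For $X=c_0$, it is clear that $A\colon X^*\to X$ and $e$ are well defined,
linear and bounded. Let $X=\J$. Take disjoint finite intervals $I_1,\dots,I_k$
of positive integers, and put $\sigma_j:=\sum_{i\in I_j}\scal{e_i}{x^*}$ and
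$x:=\sum_j\sigma_j\sum_{i\in I_j}e_i$. An increasing sequence of indices enters
and leaves each $I_j$ at most once. Since $(p-q)^2\le2p^2+2q^2$, it follows that
$\|x\|^2\le4\sum_j\sigma_j^2$. As $\scal{x}{x^*}=\sum_j\sigma_j^2$, we get
\[
\sum_j\sigma_j^2\le4\|x^*\|^2.
\]
So the series $\sum_i\scal{e_i}{x^*}$ satisfies the Cauchy criterion,
$|\tau_1|\le2\|x^*\|$, and $(\tau_n)$ lies in $\J$ with norm at most $2\|x^*\|$.
The left shift does not increase the norm of $\J$. Hence $A\colon X^*\to X$ and
$e$ are bounded in this case too.

In both spaces,
$\scal{Ax^*}{x^*}=\sum_n(\tau_n+\tau_{n+1})(\tau_n-\tau_{n+1})=\tau_1^2$.
Finally, $e$ takes the value $1$ at every coordinate functional $e_n^*$, so
$e\notin X$.
\end{proof}

\begin{example}[Simons' question]
In Example~\ref{ex:both}, take $X=c_0$, $f=\|\cdot\|$, $v_0=3e_1$ and
$v_0^*=e_1^*$. Then $A^*v_0^*=2e-e_1$ by \eqref{e:pol}, and \eqref{e:bc} reads
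$0+\|4e_1-2e\|_\infty=2<3$. So $F_T\Box_1F$ is not a BC--function. This recovers
the negative answer given in \cite{BBWY} to \cite[Problem~22.12]{Si}.
\end{example}

The passage to larger spaces in the next proof is that of
\cite[Lemma~3.1]{BuSv} and \cite[Corollary~2.18]{BBWY}.

\begin{corollary}
If $X$ contains an isomorphic copy of $c_0$, $\ell^1$, $\J$ or $\J^*$, then some
maximally monotone operator on $X$ is not of type (D).
\end{corollary}

\begin{proof}
Let $Y$ be one of the four spaces and let $L\colon Y\to X$ be an isomorphic
embedding. By Example~\ref{ex:both} and the proofs of
Theorem~\ref{t:main}(i) and (vi), there is a maximally monotone $M$ on $Y$ with
$\gamma_M(y^{**},y^*)>0$ at some point. Define a monotone operator $N$ by
\[
\gra N:=\{(Ly,x^*)\mid(y,L^*x^*)\in\gra M\}.
\]
The map $L^*$ is onto, by the Hahn--Banach theorem. Therefore
\begin{equation}\label{e:transfer}
\gamma_N(L^{**}w^{**},z^*)=\gamma_M(w^{**},L^*z^*),
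\qquad\forall w^{**}\in Y^{**},\ \forall z^*\in X^*.
\end{equation}
Let $(z,z^*)\in X\times X^*$ be monotonically related to $\gra N$. This graph is
nonempty and invariant under addition of $\{0\}\times(\ran L)^\bot$, so $z$ lies
in the closed subspace $\ran L$. Then \eqref{e:transfer} and the maximality of
$M$ give $(z,z^*)\in\gra N$. Thus $N$ is maximal. By \eqref{e:transfer} again,
$\gamma_N$ takes a strictly positive value, and Lemma~\ref{l:test}(i) applies.
\end{proof}

\section{Conclusion}

The predual construction comes down to the formula \eqref{e:key} and the mean
value inequality \eqref{e:mv}. The formula accounts for the pathologies of $T$
and of its sums, and the inequality accounts for the maximality of
$T+\partial f$. Skewness is essential to our proof of Proposition~\ref{p:sum}.
It is all that the construction requires, and we do not claim a new proof of
the sum theorems of \cite{Yao,BYsum} for general linear relations.

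\end{document}
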